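\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Co}{\mathring{\mathcal{C}}}
\newcommand{\om}{\overline{m}}
\newcommand{\OC}{\Omega_{\mathcal{C}}}
\newcommand{\Otyp}{\Omega_{\mathcal{C}}^{\mathrm{typ}}}
\newcommand{\Oityp}{\Omega^{\iota\mathrm{typ}}}

\begin{document}
\title[Inverse Pitman transform on infinite paths]{A short proof of the inversion of the Pitman transform on infinite Littelmann paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
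We give a short proof of the theorem of Lecouvey, Lesigne and Peign\'e which inverts the generalized Pitman transform on infinite paths. We write the transform and its dual along opposite reduced decompositions of the longest element of the Weyl group, which reduces the theorem to two identities for a real function. One of the two inversion formulas turns out to need no assumption on the drift. We then use the inversion and de Finetti's theorem to recover the harmonic functions with regular drift on multiplicative tensor graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized Pitman transform $\cP$ attached by Biane, Bougerol and O'Connell \cite{BBO} to a simple Lie algebra $\mathfrak g$. It is a product of one-dimensional Pitman transforms $\cP_i$, taken along a reduced decomposition of the longest element $w_0$ of the Weyl group, and it sends every path to a path contained in the dominant chamber $\cC$. On a bounded time interval it is far from injective: among the integral paths, its fibres are Littelmann's crystals \cite{Lit}.

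The situation changes when time is unbounded. For $\mathfrak{sl}_2$, a path which is unbounded below is recovered from its transform by means of future infima \cite{Pit}. In type $A$, inversion theorems related to the Robinson--Schensted--Knuth (RSK) correspondence are due to O'Connell \cite{OC} and \'Sniady \cite{Sn}. The general case is the main result of Lecouvey, Lesigne and Peign\'e \cite[Theorems 8.10 and 8.12]{LLP}. Consider the infinite concatenations of Littelmann paths of a fixed irreducible representation, and a drift $\om$ interior to $\cC$. Then $\cP$ is a bijection from the trajectories with drift $w_0(\om)$ onto the trajectories with drift $\om$ which stay in $\cC$. Its inverse is a product $\cE$ of dual transforms $\cE_i$, and $\cE$ turns the Pitman transform of a random Littelmann path into a path with independent steps.

The proof in \cite{LLP} truncates the trajectories. It shows that $\cP$ eventually leaves unchanged a piece appended to a long typical path, transfers this property to $\cE$ through the Lusztig involution, and passes to the limit. A law of large numbers for the transformed path is established beforehand. In type $A$, Dauvergne, Nica and Vir\'ag \cite{DNV} later obtained a bijection for c\`adl\`ag paths, on a larger and explicitly described domain. They rely on an isometry property of last passage values, and their inverse is defined as a limit of maps in finite time.

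\bigskip

The proof below works directly on infinite paths. It rests on two identities in rank one: $\cP_i\cE_i=\cP_i$ always holds, and $\cE_i\cP_i$ fixes the paths which are unbounded below in the direction of the $i$-th simple root. Since $\cP$ absorbs each $\cP_i$, the first identity gives $\cP\cE=\cP$ on \emph{all} paths. Since $w_0$ is an involution, $\cP$ and $\cE$ can be written along opposite words, and the second identity makes the product $\cE\cP$ collapse from the middle. No truncation, limiting argument or crystal involution is needed, and the law of large numbers for the transformed path becomes a consequence. From outside we use the braid relations of \cite{BBO} and the basic properties of the path model. These are statements in finite time, and they are the background of \cite{LLP} as well.

The individual ingredients have precedents. The second identity goes back to Pitman. On a bounded interval, the absorption argument and the removal of the factors one at a time both appear in \cite[\S2.7]{BBO}, where each removal requires an extra parameter, a string coordinate. Defosseux and Herent \cite[Introduction]{DH} point out that the inversion in infinite time corresponds to infinite string coordinates. For geometric crystals, Chhaibi \cite[\S8.5]{Ch} sorts infinite paths according to the chamber containing their drift. Our contribution is the observation that these elementary steps, carried out on $[0,+\infty[$, prove the whole theorem.

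The inversion also gives a quick proof of the other result in the title of \cite{LLP}, the determination of the harmonic functions with drift $\om$ on a multiplicative tensor graph \cite[Theorem 6.4]{LLP}. There it is derived from asymptotics of tensor product multiplicities. Here we transport the problem by $\cE$ to unconstrained paths, where de Finetti's theorem applies. The idea of transporting central measures to words is used for the Young graph by Vershik and Tsilevich \cite{VT}; see also \cite{Ve}. We do not treat drifts on the walls of $\cC$; for the classification of all extremal harmonic functions, see Lecouvey and Tarrago \cite{LT}.

\bigskip

Section 2 fixes the notation and states the results we quote. Section 3 contains the proof of the inversion theorem (Theorems \ref{Th_det} and \ref{Th_prob}). Section 4, which is not needed for the inversion, deals with harmonic functions. Numbered references to \cite{BBO} and \cite{LLP} follow their arXiv versions.

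\bigskip

\noindent\textbf{MSC classification:} 05E10, 60G09, 60G50, 60J10.

\section{Pitman transforms and Littelmann paths}

\subsection{Background on root systems}

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra, with root system in the Euclidean space $\mathbb R^n$. We write $\alpha_i$, $\alpha_i^\vee$ and $s_i$ for the simple roots, coroots and reflections, $\mathsf W$ for the Weyl group, $P$ for the weight lattice, and $\cC$ and $\Co$ for the closed and open dominant chambers. Fix a reduced decomposition $w_0=s_{i_1}\cdots s_{i_r}$ of the longest element. As $w_0=w_0^{-1}$, the opposite decomposition $w_0=s_{i_r}\cdots s_{i_1}$ is also reduced. The roots $s_{i_r}\cdots s_{i_{a+1}}(\alpha_{i_a})$ are therefore positive \cite[Ch.~VI, \S1.6]{Bou}, which means that
\begin{equation}\label{positive}
\langle s_{i_{a+1}}\cdots s_{i_r}(v),\alpha_{i_a}^\vee\rangle>0\qquad\text{for } v\in\Co \text{ and } 1\le a\le r.
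\end{equation}
For a dominant weight $\lambda$ and $\theta\in\mathbb R^n$, set $\chi_\lambda(\theta)=\sum_\gamma\dim V(\lambda)_\gamma\, e^{\langle\theta,\gamma\rangle}$, where $V(\lambda)$ is the irreducible representation with highest weight $\lambda$. This function of $\theta$ is $\mathsf W$-invariant.

\subsection{The generalized Pitman transform}

A \emph{path} is a continuous map $\eta:[0,+\infty[\,\to\mathbb R^n$ with $\eta(0)=0$. A \emph{path of length $\ell$} is defined in the same way on $[0,\ell]$. A path is \emph{dominant} if it stays in $\cC$. We denote by $\cA(u)$ the set of paths with \emph{drift} $u$, that is, such that $\eta(t)/t\to u$ as $t\to+\infty$. The Pitman transforms are
\[
\cP_i\eta(t)=\eta(t)-\min_{0\le s\le t}\langle\eta(s),\alpha_i^\vee\rangle\,\alpha_i
\qquad\text{and}\qquad \cP=\cP_{i_r}\cdots\cP_{i_1}.
\]
They fix the dominant paths, and each $\cP_i$ is idempotent. They commute with restriction to $[0,\ell]$, so the following consequence of the braid relations holds for finite and infinite paths alike.

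\begin{proposition}[{\cite[Theorem 2.4 and \S2.7]{BBO}}]\label{Prop_BBO}
The transform $\cP$ is the same for all reduced decompositions of $w_0$. Its values are dominant paths, and $\cP\cP_i=\cP$ for every $i$.
\end{proposition}

\subsection{Littelmann paths}

Fix a dominant weight $\kappa$ and a dominant piecewise linear path $\pi_\kappa$ of length $1$, with rational turning points, which ends at $\kappa$. Let $B$ be the finite set of paths generated from $\pi_\kappa$ by Littelmann's root operators, applied without change of the time parameter. Let $B^{\otimes\ell}$ be the set of paths of length $\ell$ obtained by concatenating $\ell$ elements of $B$. We quote three standard facts from \cite{Lit}, in the formulation of \cite[\S2.2 and \S2.7]{BBO}.

\begin{proposition}\label{Prop_Lit}
\
\begin{enumerate}
\item[(i)] For $\pi\in B$, the endpoint $\pi(1)$ lies in $P$ and the minimum of $\langle\pi,\alpha_i^\vee\rangle$ is an integer for every $i$.
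\item[(ii)] The root operators preserve $B^{\otimes\ell}$. Explicitly, if $b\in B^{\otimes\ell}$ and $b'$ is a path of length $\ell$ such that $\cP_ib'=\cP_ib$ and $b'(\ell)-b(\ell)\in\mathbb Z\alpha_i$, then $b'\in B^{\otimes\ell}$.
\item[(iii)] If $\pi\in B^{\otimes\ell}$ is dominant and ends at $\lambda$, then $\{b\in B^{\otimes\ell}\mid\cP b=\pi\}$ is the crystal generated by $\pi$, and the sum of $e^{\langle\theta,b(\ell)\rangle}$ over this set is $\chi_\lambda(\theta)$.
\end{enumerate}
\end{proposition}

The \emph{trajectories} are the infinite concatenations of elements of $B$. They form a set $\Omega$, which carries the product $\sigma$-algebra, and the dominant ones form a subset $\OC$. For $b\in B^{\otimes\ell}$, we write $U_b$ for the cylinder of trajectories beginning with $b$, and we set $C_b=U_b\cap\OC$.

\subsection{Random paths}

Fix $\theta\in\mathbb R^n$ and define two probability distributions on $B$ by
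\[
p_\pi=\frac{e^{\langle\theta,\pi(1)\rangle}}{\chi_\kappa(\theta)}
\qquad\text{and}\qquad
p^\iota_\pi=\frac{e^{\langle w_0(\theta),\pi(1)\rangle}}{\chi_\kappa(\theta)}.
\]
These are the distributions of \cite{LLP}, whose parameters are $\tau_i=e^{-\langle\theta,\alpha_i\rangle}$. In the notation of that paper, $\chi_\lambda(\theta)=\tau^{-\lambda}S_\lambda(\tau)$.

Let $\cW$ and $\cW^\iota$ be random trajectories with independent steps of law $p$ and $p^\iota$ respectively. Denote their laws by $\mathbb P$ and $\mathbb P^\iota$, and set $\cH=\cP\cW$. The mean endpoint of a step of $\cW$ is $\om=\nabla\log\chi_\kappa(\theta)$. By the invariance of $\chi_\kappa$, that of a step of $\cW^\iota$ is $w_0(\om)$. Throughout the paper we \emph{assume that $\om\in\Co$}, which is the hypothesis $\om\in\mathcal D_\kappa$ of \cite{LLP}. The sets of typical trajectories are
\[
\Oityp=\Omega\cap\cA(w_0(\om))\qquad\text{and}\qquad\Otyp=\OC\cap\cA(\om).
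\]
As $B$ is finite, the drift of a trajectory can be computed along integer times. The strong law of large numbers thus gives $\mathbb P^\iota(\Oityp)=1$.

\section{The inverse Pitman transform}

\subsection{The dual transforms}

Given a path $\eta$ and an index $i$, put
\[
x(t)=\langle\eta(t),\alpha_i^\vee\rangle,\qquad I(t)=\min_{0\le s\le t}x(s),\qquad F(t)=\inf_{s\ge t}x(s).
\]
Set $G(t)=F(t)-F(0)$ if $x$ is bounded below, and $G=0$ otherwise. The function $G$ is continuous and nondecreasing, and $G(0)=0$. We have $\cP_i\eta=\eta-I\alpha_i$, and we define
\[
\cE_i\eta=\eta-G\alpha_i\qquad\text{and}\qquad\cE=\cE_{i_1}\cdots\cE_{i_r}.
\]
When $x$ tends to $+\infty$, this is the definition of $\cE_i\eta$ given in \cite{LLP}. Our convention merely extends it to all paths.

\begin{lemma}\label{Lem_one}
With this notation, the following assertions hold.
\begin{enumerate}
\item[(i)] $\cP_i\cE_i\eta=\cP_i\eta$.
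\item[(ii)] If $x$ is unbounded below, then $\cE_i\cP_i\eta=\eta$.
\item[(iii)] Let $\eta\in\cA(u)$ and $c=\langle u,\alpha_i^\vee\rangle$. Then $\cP_i\eta\in\cA(s_i(u))$ if $c<0$, and $\cE_i\eta\in\cA(s_i(u))$ if $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\langle\cE_i\eta,\alpha_i^\vee\rangle=x-2G$, so we must check that the minimum of $x-2G$ on $[0,t]$ is $I(t)-G(t)$. This is clear if $G(t)=0$. Otherwise $F(0)<F(t)$, which forces $I(t)=F(0)$. For $s\le t$ we then get
\[
x(s)-2G(s)\ \ge\ F(s)-2G(s)\ =\ I(t)-G(s)\ \ge\ I(t)-G(t).
\]
As $I(t)<F(t)\le x(t)$, there is a last time $s\le t$ at which $x(s)=F(t)$. At that time $x(s)=F(s)=F(t)$, and both inequalities are equalities.

(ii) We have $\langle\cP_i\eta,\alpha_i^\vee\rangle=x-2I$. For $s\ge t$,
\[
x(s)-2I(s)\ \ge\ -I(s)\ \ge\ -I(t),
\]
with equality at the first time $s\ge t$ at which $x(s)=I(t)$. This time exists because $x$ is unbounded below. The infimum of $x-2I$ on $[t,+\infty[$ is thus $-I(t)$. Since $I(0)=0$, we get $\cE_i\cP_i\eta=\cP_i\eta+I\alpha_i=\eta$.

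(iii) Since $x(t)=ct+o(t)$, we have $I(t)=ct+o(t)$ if $c<0$, and $G(t)=ct+o(t)$ if $c>0$. Finally, $u-c\alpha_i=s_i(u)$.
\end{proof}

\subsection{Inversion on infinite paths}

\begin{theorem}\label{Th_det}
\
\begin{enumerate}
\item[(i)] We have $\cP\cE=\cP$. In particular, $\cP\cE\eta=\eta$ for every dominant path $\eta$.
\item[(ii)] For $v\in\Co$, the transform $\cE$ maps $\cA(v)$ into $\cA(w_0(v))$, the transform $\cP$ maps $\cA(w_0(v))$ into $\cA(v)$, and $\cE\cP\xi=\xi$ for every $\xi\in\cA(w_0(v))$.
\item[(iii)] Both transforms map $\Omega$ into itself. They restrict to mutually inverse bijections $\cP:\Oityp\to\Otyp$ and $\cE:\Otyp\to\Oityp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{Prop_BBO} and Lemma \ref{Lem_one}(i), we have for every $i$
\[
\cP\cE_i=\cP\cP_i\cE_i=\cP\cP_i=\cP.
\]
Hence $\cP$ absorbs the factors of $\cE$ one after the other.

(ii) Set $v_a=s_{i_{a+1}}\cdots s_{i_r}(v)$, so that $v_r=v$, $v_0=w_0(v)$ and $v_{a-1}=s_{i_a}(v_a)$. By \eqref{positive}, the pairing with $\alpha_{i_a}^\vee$ is positive for $v_a$, hence negative for $v_{a-1}$. Lemma \ref{Lem_one} then gives maps
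\[
\cP_{i_a}:\cA(v_{a-1})\to\cA(v_a)\qquad\text{and}\qquad\cE_{i_a}:\cA(v_a)\to\cA(v_{a-1})
\]
such that $\cE_{i_a}\cP_{i_a}$ is the identity of $\cA(v_{a-1})$. This proves the statements on the drifts. It also shows that, for $\xi\in\cA(v_0)$, the factors of
\[
\cE\cP\xi=\cE_{i_1}\cdots\cE_{i_r}\,\cP_{i_r}\cdots\cP_{i_1}\xi
\]
cancel in pairs from the middle, leaving $\xi$.

(iii) Let $\eta\in\Omega$. By Proposition \ref{Prop_Lit}(i), the minimum of $x$ between two consecutive integers is an integer, so $I(\ell)$ and $G(\ell)$ are integers for every integer $\ell\geq0$. Thus both $\eta'=\cP_i\eta$ and $\eta'=\cE_i\eta$ satisfy $\eta'(\ell)-\eta(\ell)\in\mathbb Z\alpha_i$. Both also satisfy $\cP_i\eta'=\cP_i\eta$, so they lie in $\Omega$ by Proposition \ref{Prop_Lit}(ii). Since $\cP$ has dominant values, the last assertion follows from (i) and (ii) with $v=\om$.
\end{proof}

\begin{example}
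For $\mathfrak{sp}_4$, take $\alpha_1^\vee=(1,-1)$, $\alpha_2^\vee=(0,1)$ and $w_0=s_1s_2s_1s_2$. If $v=(a,b)$ with $a>b>0$, the factors of $\cE$ change the drift as follows:
\[
(a,b)\xrightarrow{\ \cE_2\ }(a,-b)\xrightarrow{\ \cE_1\ }(-b,a)\xrightarrow{\ \cE_2\ }(-b,-a)\xrightarrow{\ \cE_1\ }(-a,-b).
\]
The pairings in \eqref{positive} are successively $b$, $a+b$, $a$ and $a-b$. The factors of $\cP$ follow the same chain from right to left.
\end{example}

\begin{remarks}
\
\begin{enumerate}
\item[(i)] In the proof of (ii), each $\cE_{i_a}$ is applied to a path for which $x$ tends to $+\infty$. So on $\Otyp$ our $\cE$ is exactly the transform of \cite{LLP}. Being the inverse of $\cP$, it does not depend there on the reduced decomposition.
\item[(ii)] Assertions (i) and (ii) of the theorem make no use of Littelmann's theory. They hold for continuous paths and for any finite Coxeter group, as does Proposition \ref{Prop_BBO}.
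\end{enumerate}
\end{remarks}

\subsection{Inversion of random paths}

The transforms $\cP$ and $\cE$ are measurable on $\Omega$, since the infima which define them can be taken over rational times. Let $\pi\in B^{\otimes\ell}$ be dominant with endpoint $\lambda$. Proposition \ref{Prop_Lit}(iii), applied to $\theta$ and to $w_0(\theta)$, gives
\begin{equation}\label{law}
\mathbb P(\cP^{-1}(C_\pi))=\frac{\chi_\lambda(\theta)}{\chi_\kappa(\theta)^\ell}
=\frac{\chi_\lambda(w_0(\theta))}{\chi_\kappa(\theta)^\ell}=\mathbb P^\iota(\cP^{-1}(C_\pi)).
\end{equation}
Thus $\cH$ and $\cP\cW^\iota$ have the same law, which we denote by $\mathbb Q_{\om}$.

\begin{theorem}\label{Th_prob}
Assume $\om\in\Co$.
\begin{enumerate}
\item[(i)] Almost surely, $\cE\cP\cW^\iota=\cW^\iota$.
\item[(ii)] The steps of $\cE\cH$ are independent, with common law $p^\iota$.
\item[(iii)] We have $\cP\cE\cH=\cH$, and almost surely $\cH\in\Otyp$.
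\end{enumerate}
\end{theorem}

\begin{proof}
Almost surely $\cW^\iota\in\Oityp$. Theorem \ref{Th_det}(iii) then gives (i), and shows that $\cP\cW^\iota\in\Otyp$ almost surely. By \eqref{law}, the same is true of $\cH$, and $\cE\cH$ has the law of $\cE\cP\cW^\iota=\cW^\iota$. Finally, $\cP\cE\cH=\cH$ because $\cH$ is dominant.
\end{proof}

\section{Harmonic functions on multiplicative graphs}

\subsection{Central measures and harmonic functions}

A probability measure on $\Omega$ (resp.\ on $\OC$) is \emph{central} if the mass of $U_b$ (resp.\ of $C_b$, for $b$ dominant) depends only on the length and the endpoint of $b$. The measures $\mathbb P^\iota$ on $\Omega$ and $\mathbb Q_{\om}$ on $\OC$ are central, the second by \eqref{law}.

The vertices of the multiplicative graph $\mathcal G$ are the pairs $(\lambda,\ell)$ such that some dominant path of $B^{\otimes\ell}$ ends at $\lambda$. The arrow from $(\lambda,\ell)$ to $(\Lambda,\ell+1)$ is weighted by the number $m_{\lambda,\kappa}^\Lambda$ of $\pi\in B$ such that $\lambda+\pi$ stays in $\cC$ and ends at $\Lambda$. This is the multiplicity of $V(\Lambda)$ in $V(\lambda)\otimes V(\kappa)$ \cite{Lit}. Setting $\varphi(\pi(\ell),\ell)=\mathbb Q(C_\pi)$ identifies the central measures $\mathbb Q$ on $\OC$ with the nonnegative \emph{harmonic functions} on $\mathcal G$, that is, the nonnegative solutions of
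\[
\varphi(0,0)=1,\qquad\varphi(\lambda,\ell)=\sum_\Lambda m_{\lambda,\kappa}^\Lambda\,\varphi(\Lambda,\ell+1).
\]
Under $\mathbb Q$, the sequence $Z_\ell=(\eta(\ell),\ell)$ is a Markov chain on $\mathcal G$ with transition probabilities $m_{\lambda,\kappa}^\Lambda\varphi(\Lambda,\ell+1)/\varphi(\lambda,\ell)$.

\subsection{Central measures with a given drift}

\begin{lemma}\label{Lem_transfer}
If $\mathbb Q$ is a central measure on $\OC$ carried by $\Otyp$, its image under $\cE$ is a central measure on $\Omega$ carried by $\Oityp$.
\end{lemma}

\begin{proof}
Suppose that two paths coincide for large times and that $x$ tends to $-\infty$ for them. Then their running minima $I$ coincide for large times, hence so do their images under $\cP_i$. This applies to each factor in the proof of Theorem \ref{Th_det}(ii). Therefore, if two trajectories of $\Oityp$ coincide for large times, so do their images under $\cP$.

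Now let $b,b'\in B^{\otimes\ell}$ have the same endpoint, and let $\sigma:U_b\to U_{b'}$ replace the initial piece $b$ by $b'$. Put $D_b=\{\eta\in\Otyp\mid\cE\eta\in U_b\}$. By Theorem \ref{Th_det}, the map $\Phi=\cP\sigma\cE$ is a measurable bijection from $D_b$ onto $D_{b'}$. By the first paragraph, $\Phi\eta$ coincides with $\cP\cE\eta=\eta$ for large times.

Split $D_b$ into countably many measurable parts, according to the least integer $L$ such that $\Phi\eta=\eta$ on $[L,+\infty[$ and to the restrictions $\pi$ and $\pi'$ of $\eta$ and $\Phi\eta$ to $[0,L]$. On each part, $\Phi$ agrees with the bijection $C_\pi\to C_{\pi'}$ which replaces $\pi$ by $\pi'$. This bijection preserves the length and the endpoint of every cylinder contained in $C_\pi$, so it preserves $\mathbb Q$. Summing over the parts gives $\mathbb Q(D_b)=\mathbb Q(D_{b'})$.
\end{proof}

The next proof ends with the classical argument for the uniqueness part of Birch's theorem on log-linear models \cite{Bi}.

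\begin{lemma}\label{Lem_free}
The only central measure on $\Omega$ carried by $\Oityp$ is $\mathbb P^\iota$.
\end{lemma}

\begin{proof}
Let $\nu$ be such a measure. Permuting the steps of a finite path does not move its endpoint, so the steps are exchangeable under $\nu$. By de Finetti's theorem \cite[Theorem 1.1]{Ka}, there is a probability measure $\rho$ on the set of probability distributions $q$ on $B$ such that $\nu(U_b)=\int q_b\,d\rho(q)$ for all $b$. Here $q_b$ is the product of the $q_\pi$ over the steps $\pi$ of $b$. If $b$ and $b'$ have the same length and endpoint, then
\[
\int(q_b-q_{b'})^2\,d\rho(q)=\nu(U_{b\otimes b})-2\nu(U_{b\otimes b'})+\nu(U_{b'\otimes b'})=0.
\]
So $\rho$-almost every $q$ satisfies $q_b=q_{b'}$ for all such pairs. By the law of large numbers, it also satisfies $\sum_\pi q_\pi\pi(1)=w_0(\om)$.

Suppose that such a $q$ differs from $p^\iota$. Then $q-p^\iota$ is a nonzero solution of the linear system
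\[
\sum_{\pi\in B}z_\pi=0,\qquad\sum_{\pi\in B}z_\pi\pi(1)=0,\qquad z_\pi=0\ \text{ whenever }q_\pi=p^\iota_\pi.
\]
In a basis of $P$ this system has integer coefficients, so its rational solutions are dense among the real ones. Hence it has an integer solution $z$ whose coordinates have the same signs as those of $q-p^\iota$. Form a path $b$ from $z_\pi$ copies of each $\pi$ with $z_\pi>0$, and a path $b'$ from $-z_\pi$ copies of each $\pi$ with $z_\pi<0$. These paths have the same positive length and the same endpoint, and yet $q_b>p^\iota_b=p^\iota_{b'}>q_{b'}$. This contradiction shows that $\rho$ is concentrated at $p^\iota$.
\end{proof}

\begin{theorem}\label{Th_harm}
The measure $\mathbb Q_{\om}$ is the unique central measure on $\OC$ under which $Z_\ell/\ell$ tends almost surely to $(\om,1)$. Its harmonic function and its transition probabilities are
\[
\varphi(\lambda,\ell)=\frac{\chi_\lambda(\theta)}{\chi_\kappa(\theta)^\ell}
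\qquad\text{and}\qquad
\Pi_Z\bigl((\lambda,\ell),(\Lambda,\ell+1)\bigr)=\frac{m_{\lambda,\kappa}^\Lambda\,\chi_\Lambda(\theta)}{\chi_\lambda(\theta)\chi_\kappa(\theta)}.
\]
In particular, the transition probabilities are independent of $\ell$.
\end{theorem}

\begin{proof}
The condition on $Z$ says that the measure is carried by $\Otyp$. This holds for $\mathbb Q_{\om}$ by Theorem \ref{Th_prob}(iii). If it holds for a central measure $\mathbb Q$, the two lemmas show that the image of $\mathbb Q$ under $\cE$ is $\mathbb P^\iota$. Since $\cP\cE$ is the identity on $\OC$, the measure $\mathbb Q$ is the image of $\mathbb P^\iota$ under $\cP$, which is $\mathbb Q_{\om}$. The formulas follow from \eqref{law}.
\end{proof}

Lemma \ref{Lem_free} also shows that $\om$ determines $p^\iota$. It therefore determines $\theta$, because the differences of the weights of $V(\kappa)$ span $\mathbb R^n$ (note that $\kappa\neq0$, as $\om\in\Co$).

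\end{document}
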